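\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Col}{\mathtt{Col}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Force}{\mathit{Force}}
\newcommand{\val}{\mathit{val}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\nop}{\mathtt{nop}}
\newcommand{\inc}[1]{\mathit{inc}(#1)}
\newcommand{\dec}[1]{\mathit{dec}(#1)}
\newcommand{\rst}[1]{\mathit{reset}(#1)}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\tc}{\mathtt c}
\newcommand{\td}{\mathtt d}

\title{Stochastic Parity Games on Lossy Channel Systems Beyond Finite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Abdulla, Clemente, Mayr and Sandberg solved almost-sure parity games on lossy
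channel systems for players with finite memory. We extend their theorem to
arbitrary strategies. Disregard every color that occurs only $2^{O(g(t))}$
times in the first $t$ steps, where $1\le g(t)=o(\log t)$. Under finite-memory
strategies this almost surely changes nothing. Under arbitrary strategies, the
resulting game is decidable if and only if $g(t)=\Omega(\sqrt{\log t})$, and it
is then memoryless determined with effectively regular winning sets. We also
show that winning probabilities cannot be approximated, even for one player and
a reachability objective. This answers a question of Bertrand, Bouyer, Brihaye,
Fournier and Vandenhove.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
A \emph{lossy channel system} \cite{AJ} has a finite control and unbounded FIFO
queues from which messages may vanish. In its stochastic game version, called
\emph{SG-LCS}, two players share the control-states, and in every round each
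message is lost with probability $\lambda$.

The losses keep the queues short most of the time, but they also produce
arbitrarily small probabilities: a queue of length $k$ is emptied in one round
with probability $\lambda^k$. A player with unbounded memory can wait for longer
and longer queues before each risky move. The risks then become summable, and he
may make the move infinitely often without being punished. This effect makes
parity games on SG-LCS undecidable, and the known algorithms exclude it by
assuming finite memory. We determine how much a player can gain from it.

\paragraph{Previous work.}
Baier, Bertrand and Schnoebelen \cite{BBS} studied the one-player case. They
showed that B\"uchi objectives are decidable for almost-sure winning and
undecidable for winning with positive probability, and that a restriction to
finite memory restores decidability. For two players, almost-sure B\"uchi
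\cite{ABDMS} and generalized B\"uchi objectives \cite{BS} are decidable.
Concurrent games are treated in \cite{SNLA}, for objectives that do not include
parity.

The closest work is by Abdulla, Clemente, Mayr and Sandberg
\cite{ACMS13,ACMS14}. They prove that almost-sure parity games on SG-LCS are
memoryless determined, with effectively regular winning sets and strategies,
provided that both players have finite memory. To our knowledge this is still
the best result for parity. It gives no guarantee against any other opponent.

On the quantitative side, reachability probabilities can be approximated when
there are no players (see \cite{FFY} for recent bounds). For one player,
Bertrand et al.\ \cite{BBBFV} approximate the infimum probability of reaching a
target. They handle the supremum under an additional hypothesis and list the
general case as open \cite[Table~1]{BBBFV}.

Discarding rare events has been used before to regain decidability: Tracol,
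Baier and Gr\"o{\ss}er \cite{TBG} do so for finite probabilistic automata, by
requiring accepting states to occur with non-vanishing frequency.

\paragraph{Our contribution.}
Let $N_c(t)$ and $N_{>c}(t)$ count the occurrences, up to time $t$, of the color
$c$ and of larger colors. Our main result (Theorem~\ref{thm:main}) shows that,
on the winning set of \cite{ACMS13,ACMS14}, a computable memoryless strategy
ensures the following against \emph{every} opponent. Almost surely, for all
large $t$ and every color $c$ of the opponent,
\[
  N_c(t)\;\le\;2^{K\sqrt{\log t}}\,\bigl(1+N_{>c}(t)\bigr).
\]
The bound is optimal up to the constant $K$.

Call a color \emph{significant} if its count is not $2^{O(g(t))}$, and let the
largest significant color decide the winner. We call this the \emph{$g$-parity}
condition; $g=1$ gives ordinary parity. We prove three things.
\begin{enumerate}
\item If $g(t)=\Omega(\sqrt{\log t})$, then almost-sure $g$-parity games on
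SG-LCS are memoryless determined and effectively solvable, with no restriction
on either player. For finite-memory strategies, $g$-parity and parity agree
almost surely, so the theorem of \cite{ACMS13,ACMS14} on SG-LCS is a special
case (Section~\ref{sec:algorithm}).
\item For every other $g$ the problem is undecidable, already with one player
and two colors (Section~\ref{sec:undecidable}). The case $g=1$ is the result of
\cite{BBS}.
\item The optimal winning probability cannot be approximated, whether or not
memory is restricted. This holds for one player and reachability, which settles
the question of \cite{BBBFV} (Section~\ref{sec:values}).
\end{enumerate}
The fixpoint scheme that we use is the one of \cite{ACMS14}. What is new in the
first item is its analysis, which we carry out for general games in
Section~\ref{sec:parity}.

\section{Preliminaries}

\paragraph{Games.}
A \emph{game of rank $n$} is a tuple $\G=(S,S^0,S^1,S^R,\to,P,\Col)$. The
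countable set $S$ is the disjoint union of the states $S^0$ of Player~0, the
states $S^1$ of Player~1, and the random states $S^R$. Every state $s$ has a
nonempty set $\Post(s)$ of $\to$-successors. For $s\in S^R$, $P(s,\cdot)$ is a
distribution with support $\Post(s)$. The \emph{color} of $s$ is
$\Col(s)\in\{0,\dots,n\}$. A number $c\in\nat$ \emph{belongs to} Player
$c\bmod2$. A \emph{run} is an infinite path $s_0s_1\cdots$. Logarithms are to
base~2.

\paragraph{Strategies.}
A \emph{strategy} of Player $x$ assigns, to every finite path ending in $S^x$, a
distribution on the successors of its last state. It is \emph{memoryless} if it
picks a successor as a function of the last state. It has \emph{finite memory}
if it picks a successor as a function of the last state and of a memory value,
which ranges over a finite set and is updated at each step as a function of the
same two arguments. An initial state and a strategy for each player determine a
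probability measure $\PP$ on runs. We abbreviate ``almost surely'' by a.s.\ and
``with positive probability'' by w.p.p.

\paragraph{Winning Conditions.}
For a run $s_0s_1\cdots$ let
\[
 N_c(t):=|\{u\le t:\Col(s_u)=c\}|,\qquad N_{>c}(t):=\sum_{c'>c}N_{c'}(t).
\]
A \emph{gauge} is a function $g:\nat\to[1,\infty)$ with $g(t)=o(\log t)$. It
need not be monotone or computable. The color $c$ is \emph{$g$-significant} in
the run if
\[
 \limsup_{t\to\infty}\frac{\log(1+N_c(t))}{g(t)}=\infty .
\]
Since $\sum_cN_c(t)=t+1$, every run has a $g$-significant color. Player $x$ wins
the run under the \emph{$g$-parity} condition if the largest $g$-significant
color belongs to him. This is a Borel condition. For $g=1$ the significant
colors are those that occur infinitely often, and we obtain the ordinary
\emph{parity} condition.

\paragraph{Envelopes.}
The \emph{cost} of a random state $s$ is $\sup_{s'\in\Post(s)}\log(1/P(s,s'))$.
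All other states have cost $0$. A function $k:\nat\to\nat$ is an \emph{envelope}
of $\G$ if the following holds for every initial state and all strategies: a.s.,
for all large $t$, each of $s_0,\dots,s_t$ has cost at most $k(t)$.

\section{Reachability}

We recall traps and force sets \cite{Z,ACMS13}.

\paragraph{Traps and Subgames.}
A set $Q\subseteq S$ is a \emph{$y$-trap} if every state of $Q$ has a successor
in $Q$, and every state of $Q\cap(S^y\cup S^R)$ has all its successors in $Q$.
If $S-Q$ is a trap for either player, then restricting $\G$ to $S-Q$ gives a
game, possibly empty, which we call the \emph{subgame} $\G\ominus Q$. A random
state of a subgame keeps all its successors.

\paragraph{Scheme.}
For a player $y$ and $T\subseteq S$, let $R_0:=T$ and
\[
 R_{j+1}:=R_j\cup\{s\in S^y\cup S^R:\Post(s)\cap R_j\ne\emptyset\}
              \cup\{s\in S^{1-y}:\Post(s)\subseteq R_j\}.
\]
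The iteration \emph{terminates} if $R_{j+1}=R_j$ for some $j\in\nat$. In that
case we put $\Force^y(\G,T):=R_j$. The \emph{level} $\lev(s)$ of a state of this
set is the least $i$ with $s\in R_i$.

\begin{lemma}\label{lem:force}
Suppose that the iteration terminates. Then $S-\Force^y(\G,T)$ is a $y$-trap.
Every state of positive level has a successor of smaller level. If it lies in
$S^{1-y}$, then all its successors have smaller level.
\end{lemma}
\begin{proof}
Let $R_{j+1}=R_j$ and $s\notin R_j$. If $s\in S^y\cup S^R$, then none of its
successors is in $R_j$. If $s\in S^{1-y}$, then at least one is outside $R_j$.
This gives the first claim. The others follow from the definition of $R_{i+1}$,
since $\Post(s)\ne\emptyset$. \qed
\end{proof}

\section{Parity Conditions}\label{sec:parity}

We first recall the scheme. We then extract rank functions from it, and use them
to bound the number of occurrences of the opponent's colors.

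\paragraph{Scheme.}
Let $\G$ have rank $n$ and let $x:=n\bmod 2$. Put $\C_0(\G):=S$. For $n\ge1$,
start with $X_0:=\emptyset$ and define
\begin{align*}
 Z_i&:=\Force^x\bigl(\G\ominus X_i,\ \{s\in S-X_i:\Col(s)=n\}\bigr),\\
 \G_i&:=(\G\ominus X_i)\ominus Z_i,\\
 D_i&:=\C_{n-1}(\G_i),\\
 X_{i+1}&:=\Force^{1-x}(\G,\ X_i\cup D_i).
\end{align*}
The subgames exist by Lemma~\ref{lem:force}, and $\G_i$ has rank $n-1$. Stop at
the first $\ell$ with $D_\ell=\emptyset$ and put $\C_n(\G):=S-X_\ell$. This set
is a $(1-x)$-trap. We say that the scheme \emph{terminates} on $\G$ if all its
iterations, including those in recursive calls, stop after finitely many steps.

\paragraph{Certificates.}
Fix a player $y$, a set $Q\subseteq S$, and a function $f$ that picks a
successor in $Q$ for each state of $Q\cap S^y$. The \emph{moves} at a state
$s\in Q$ are the following sets:
\begin{itemize}
\item the set $\{f(s)\}$, if $s\in S^y$;
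\item every set $\{s'\}$ with $s'\in\Post(s)$, if $s\in S^{1-y}$;
\item the set $\Post(s)$, if $s\in S^R$.
\end{itemize}
A \emph{$y$-certificate on $Q$} consists of such an $f$, a number $m$, and a
\emph{rank function} $r_c:Q\to\{0,\dots,m\}$ for every $c\in\nat$ that belongs
to Player $1-y$, including $c>n$. We put $r_c:=\infty$ outside $Q$. For every
such $c$ and every $s\in Q$ with $\Col(s)\le c$, each move $M$ at $s$ must
satisfy at least one of two conditions:
\begin{description}
\item[(Down)] $r_c(s')<r_c(s)$ for some $s'\in M$;
\item[(Stay)] $\Col(s)<c$, and $r_c(s')\le r_c(s)$ for all $s'\in M$.
\end{description}
We view $f$ as a memoryless strategy by extending it arbitrarily to $S^y$.

\begin{lemma}\label{lem:cert}
If the scheme terminates on $\G$, then there is an $x$-certificate on $\C_n(\G)$
and a $(1-x)$-certificate on $S-\C_n(\G)$.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$, take any $f$ and let all ranks be $0$. Then
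(Stay) always holds, and the second set is empty. Let $n\ge1$. We use ranks from
a finite set of lexicographically ordered pairs, which can then be renumbered.

\emph{The certificate of Player $x$.}
Since $D_\ell=\emptyset$, the induction hypothesis gives an $x$-certificate
$(f',r')$ in $\G_\ell$ on the whole state set $S_\ell$ of $\G_\ell$. The set
$\C_n(\G)$ is the disjoint union of $S_\ell$ and $Z_\ell$. On $S_\ell$, let $f$
agree with $f'$. At states of $Z_\ell$ of positive level, let $f$ decrease the
level. At states of level $0$, let $f$ pick any successor in $\C_n(\G)$. As
$\C_n(\G)$ is a $(1-x)$-trap, it contains all moves at its states. So for $c>n$
we can take $r_c$ constant, and (Stay) holds. For $c<n$ put
\[
 r_c(s):=(0,\lev(s))\ \text{ on }Z_\ell,\qquad
 r_c(s):=(1,r'_c(s))\ \text{ on }S_\ell .
\]
A state of $Z_\ell$ with color at most $c$ has positive level, so all its moves
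satisfy (Down) by Lemma~\ref{lem:force}. A move at a state of $S_\ell$ is either
a move in $\G_\ell$, which is covered by the induction hypothesis, or a step of
Player $1-x$ into $Z_\ell$, which satisfies (Down).

\emph{The certificate of Player $1-x$.}
The set $X_\ell$ is the disjoint union of the sets $D_i$ and
$E_i:=X_{i+1}-(X_i\cup D_i)$ for $i<\ell$. The induction hypothesis gives a
$(1-x)$-certificate $(f^i,r^i)$ on $D_i$ in $\G_i$. On $D_i$, let $f$ agree with
$f^i$. On $E_i$, let $f$ decrease the level in the force set $X_{i+1}$. Put
\[
 r_c(s):=(2i,r^i_c(s))\ \text{ on }D_i,\qquad
 r_c(s):=(2i+1,\lev(s))\ \text{ on }E_i .
\]
All moves at states of $E_i$ satisfy (Down) by Lemma~\ref{lem:force}. Consider a
move at a state of $D_i$. If it is a move in $\G_i$, then it is contained in the
$x$-trap $D_i$ of $\G_i$, and the induction hypothesis applies. Otherwise it is
a step of Player $x$ that leaves $\G_i$. It cannot enter $Z_i$, because the
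states of $\G_i$ form an $x$-trap in $\G\ominus X_i$. So it enters $X_i$ and
satisfies (Down). \qed
\end{proof}

\paragraph{Consequences of a Certificate.}
In the next two lemmas we fix a $y$-certificate on $Q$ and an initial state in
$Q$. Player $y$ uses $f$, and the strategy of the opponent is arbitrary.

\begin{lemma}\label{lem:stay}
W.p.p., the run stays in $Q$ from some point on. If $Q$ is a $(1-y)$-trap, then
the run never leaves $Q$.
\end{lemma}
\begin{proof}
The second claim holds because all moves are then contained in $Q$. For the
first, take $c>n$ belonging to Player $1-y$. Among the finite paths of positive
probability, choose a path $\pi$ whose last state has the least $r_c$-rank
$\rho$. This rank is finite. By minimality, (Down) fails for every move taken
w.p.p.\ after $\pi$. So (Stay) holds, and every one-step extension of $\pi$ of
positive probability again ends in rank $\rho$. By induction, after $\pi$ the
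run a.s.\ has rank $\rho$ forever. \qed
\end{proof}

\begin{lemma}\label{lem:burst}
Let $k$ be an envelope of $\G$, let $c$ belong to Player $1-y$, and put
\[
 B(t):=2^{m(k(t)+1)+1}\,\lceil 3\log t\rceil .
\]
A.s., for all large $t$, every segment of $s_0\cdots s_t$ that lies in $Q$ and
has no color above $c$ contains fewer than $B(t)$ occurrences of $c$.
\end{lemma}
\begin{proof}
Fix $\kappa\in\nat$. Call a state \emph{calm} if it lies in $Q$, has color at
most $c$, and has cost at most $\kappa$. Put $H:=2^{m(\kappa+1)}$ and
\[
 \psi(s):=2^{(m-r_c(s))(\kappa+1)}\ \text{ for }s\in Q,\qquad
 \psi(s):=0\ \text{ for }s\notin Q .
\]
Then $0\le\psi\le H$, and $\psi\ge1$ on $Q$. Consider a move at a calm state
$s$. If it satisfies (Down), then with probability at least $2^{-\kappa}$ it
multiplies $\psi$ by at least $2^{\kappa+1}$. The expected next value of $\psi$
is then at least $2\psi(s)\ge\psi(s)+1$. If it satisfies (Stay), then $\psi$
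does not decrease and $\Col(s)\ne c$. Hence, whenever $s_j$ is calm,
\begin{equation}\label{eq:drift}
 \EE[\psi(s_{j+1})\mid s_0\cdots s_j]\ \ge\ \psi(s_j)+\mathbf 1[\Col(s_j)=c].
\end{equation}
For $u\in\nat$, let $\tau\le\infty$ be the first position from $u$ on whose
state is not calm. Let $V_u$ be the number of positions in $[u,\tau)$ with color
$c$. Summing \eqref{eq:drift} gives, for every $N\ge u$,
\[
 \EE\Bigl[\,\sum_{u\le j<\min(\tau,N)}\mathbf 1[\Col(s_j)=c]\ \Big|\
   s_0\cdots s_u\Bigr]
 \ \le\ \EE[\psi(s_{\min(\tau,N)})\mid s_0\cdots s_u]\ \le\ H .
\]
So $\EE[V_u\mid s_0\cdots s_u]\le H$, and Markov's inequality yields
$\PP(V_u\ge2H\mid s_0\cdots s_u)\le\frac12$. This holds for every $u$ and every
history. We may therefore apply it again after each group of $2H$ counted
positions, and obtain $\PP(V_u\ge 2Hi)\le2^{-i}$ for all $i\in\nat$.

Now take $\kappa=k(t)$ and $i=\lceil3\log t\rceil$. The probability that
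$V_u\ge B(t)$ for some $u\le t$ is at most $(t+1)/t^3$. By the Borel--Cantelli
lemma, a.s.\ this happens for only finitely many $t$. Since $k$ is an envelope,
a.s.\ for all large $t$ the segments in the statement consist of calm states.
The lemma follows. \qed
\end{proof}

\begin{theorem}\label{thm:general}
Let $\G$ be a game of rank $n$ on which the scheme terminates, and let
$x=n\bmod2$. Let $k$ be an envelope of $\G$, and let $g$ be a gauge with
$k(t)+\log\log t=O(g(t))$. With the memoryless strategies of
Lemma~\ref{lem:cert}, and against arbitrary strategies, Player $x$ wins
$g$-parity a.s.\ from $\C_n(\G)$, and Player $1-x$ wins $g$-parity w.p.p.\ from
$S-\C_n(\G)$.
\end{theorem}
\begin{proof}
Consider either certificate, say of Player $y$ on $Q$. By Lemma~\ref{lem:stay},
it suffices to show that Player $y$ wins almost all runs that stay in $Q$ from
some position $u_0$ on. Let $c$ belong to Player $1-y$. The positions of color
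above $c$ cut $s_{u_0}\cdots s_t$ into at most $1+N_{>c}(t)$ segments. By
Lemma~\ref{lem:burst}, almost all such runs satisfy
\begin{equation}\label{eq:count}
 N_c(t)\ \le\ u_0+B(t)\bigl(1+N_{>c}(t)\bigr)\qquad\text{for all large }t .
\end{equation}
We have $\log B(t)=O(g(t))$. If no color above $c$ is $g$-significant, then
$\log(1+N_{>c}(t))=O(g(t))$, and by \eqref{eq:count} the color $c$ is not
$g$-significant either. So $c$ is not the largest $g$-significant color. \qed
\end{proof}

\paragraph{Remark.}
The scheme is the variant of Zielonka's construction \cite{Z} given in
\cite{ACMS14}. It is proved correct there through the bottom components of the
Markov chain that two finite-memory strategies induce, and that argument is not
available for general opponents. Certificates are a form of progress measure;
see \cite{J} for non-stochastic games, \cite{CJH} for finite stochastic games,
and \cite{KU} for supermartingale versions. What we use here is that the ranks
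are bounded even though the game is infinite. This makes $\log B(t)$ linear in
the envelope, up to the term $\log\log t$.

\section{Lossy Channel Systems}\label{sec:lcs}

We use the model of \cite{ACMS13}. An SG-LCS $\LL$ has finitely many
control-states, each with an owner and a color, finitely many channels, a finite
message alphabet, and a loss rate $0<\lambda<1$. Each of its transitions leads
from one control-state to another and carries an operation: $\tc!\mathtt m$
appends the message $\mathtt m$ to the channel $\tc$; $\tc?\mathtt m$ removes
$\mathtt m$ from the head of $\tc$, and is enabled only if it is there; $\nop$
does nothing.

The induced game $\G$ has states $(q,w,i)$, where $q$ is a control-state, $w$
assigns a word to each channel, and $i\in\{0,1\}$. The color is that of $q$. At
$(q,w,1)$, the owner of $q$ picks an enabled transition, say to $q'$, and the
game moves to $(q',w',0)$, where $w'$ is the result of the operation. If no
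transition is enabled, it moves to $(q,w,0)$. The state $(q,w,0)$ is random.
Each message is deleted independently with probability $\lambda$, and the game
moves to $(q,w'',1)$, where $w''$ is what remains. A player step followed by a
random step is a \emph{round}. The \emph{size} $|s|$ of a state is its number of
messages.

\paragraph{Lifetimes.}
Put $\theta:=1-\lambda$. The losses can be generated by giving each message an
independent \emph{lifetime} $\Lambda$, hidden from the players, with
$\PP(\Lambda\ge a)=\theta^a$ for $a\in\nat$. Unless it is received earlier, the
message survives $\Lambda$ random steps and is lost in the next one.

\begin{lemma}\label{lem:size}
Under all strategies, $\EE|s_t|\le|s_0|+1/\lambda$. Moreover, $\G$ has an
envelope $k(t)=O(\sqrt{\log t})$.
\end{lemma}
\begin{proof}
Attach a lifetime in advance to each player step, for use by the message (if
any) sent in that step. At time $t$, different earlier player steps have been
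followed by different numbers of random steps. Hence $|s_t|-|s_0|$ is
stochastically dominated by $\sum_{a\ge0}I_a$, where the $I_a$ are independent
indicators with $\PP(I_a=1)=\theta^a$. This sum has mean $1/\lambda$, and
\[
 \PP\Bigl(\sum_a I_a\ge j\Bigr)\ \le\
 \sum_{0\le a_1<\dots<a_j}\theta^{a_1+\dots+a_j}\ \le\
 \theta^{j(j-1)/2}\lambda^{-j}.
\]
Take $j=\lceil K_0\sqrt{\log t}\,\rceil$, where $K_0$ is large enough in terms
of $\lambda$. Then the bound is at most $t^{-2}$ for large $t$. By the
Borel--Cantelli lemma, a.s.\ $\max_{u\le t}|s_u|\le(K_0+1)\sqrt{\log t}$ for all
large $t$. Finally, the cost of $s$ is at most
$|s|\log(1/\min(\lambda,\theta))$. \qed
\end{proof}

\begin{lemma}\label{lem:fm}
Suppose that both players use finite-memory strategies. Then a.s.\ every color
that occurs infinitely often satisfies $N_c(t)=\Omega(t)$. Hence, for every
gauge $g$, parity and $g$-parity a.s.\ have the same winner.
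\end{lemma}
\begin{proof}
The state together with the two memory values forms a countable Markov chain
$(z_t)$. We use standard facts about such chains \cite{N}. If $z$ is transient
or null recurrent, then $\PP(z_t=z)\to0$. Only finitely many states of the chain
have size at most $j$. So Lemma~\ref{lem:size} gives, for every $j\ge1$,
\[
 \limsup_{t\to\infty}\PP(z_t\text{ is not positive recurrent})
 \ \le\ \sup_t\PP(|s_t|>j)\ \le\ (|s_0|+1/\lambda)/j .
\]
Thus the chain a.s.\ enters a closed, irreducible, positive recurrent class. By
the ergodic theorem, it then visits each state of that class with positive
frequency. \qed
\end{proof}

\section{From Scheme to Algorithm}\label{sec:algorithm}

We encode a state as a word that lists its components with separators, and call
a set of states \emph{regular} if its encodings form a regular language. A
memoryless strategy is \emph{regular} if it is given by finitely many regular
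sets, each labeled with the transition to be taken there.

\begin{theorem}\label{thm:main}
Given an SG-LCS $\LL$ and a player $x$, one can compute a regular set $W$ and
regular memoryless strategies $f^x$ and $f^{1-x}$, all independent of $\lambda$,
with the following properties.
\begin{enumerate}
\item[(i)] There is a constant $K$, depending only on $\LL$, such that $f^x$
ensures the following from every state of $W$ and against every strategy. A.s.,
for all large $t$ and all colors $c$ of Player $1-x$,
\[
 N_c(t)\le2^{K\sqrt{\log t}}\bigl(1+N_{>c}(t)\bigr).
\]
\item[(ii)] Let $g$ be a gauge with $g(t)=\Omega(\sqrt{\log t})$. Against
arbitrary strategies, $f^x$ wins $g$-parity a.s.\ from $W$, and $f^{1-x}$ wins
$g$-parity w.p.p.\ from $S-W$.
\item[(iii)] In particular, against finite-memory strategies, $f^x$ wins parity
a.s.\ from $W$, and $f^{1-x}$ wins parity w.p.p.\ from $S-W$.
\end{enumerate}
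\end{theorem}

Item (iii) is the theorem of \cite{ACMS13,ACMS14}. It remains to see that the
scheme terminates and is effective. Both facts are established in \cite{ACMS14};
we include short proofs.

\paragraph{Termination.}
Write $(q,w,i)\preceq(q,w',i)$ if $w$ arises from $w'$ by deleting messages. By
Higman's lemma \cite{H}, every increasing chain of $\preceq$-upward-closed sets
of states is eventually constant.

\begin{lemma}\label{lem:term}
The scheme terminates on $\G$ and on all its iterated subgames.
\end{lemma}
\begin{proof}
For $T\subseteq S$ let $U(T):=\{s\in S^R:\Post(s)\cap T\neq\emptyset\}$,
computed in $\G$. For random states, $s\preceq s'$ implies
$\Post(s)\subseteq\Post(s')$. So $U(T)$ is upward closed, and $U(T_j)$ is
eventually constant along every increasing chain $(T_j)$.

Consider a force iteration in a subgame with state set $S'$. The random states
of $R_{j+1}$ are those of $R_j$ together with $S'\cap U(R_j)$. Hence
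$R_j\cap S^R$ is eventually constant. Player states have only random successors,
so $R_j$ is constant from one step later.

For the sequence $(X_i)$ we use induction on $n$, so the recursive calls
terminate. If the trap $D_i$ of $\G_i$ is nonempty, then it contains a random
state $s$, since player states and random states alternate. All successors of
$s$ lie in $D_i\subseteq X_{i+1}-X_i$. Hence $s\in U(X_{i+1})-U(X_i)$. This can
happen for only finitely many $i$. \qed
\end{proof}

\paragraph{Computability.}
The relation $\to$ is computed by a finite transducer, and so is its restriction
to any one transition of $\LL$. Hence predecessors of regular sets are
effectively regular.

\begin{lemma}\label{lem:eff}
The set $\C_n(\G)$ is effectively regular, and the strategies of
Lemma~\ref{lem:cert} can be chosen effectively regular.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:term}, the scheme performs finitely many Boolean operations,
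predecessor computations and equality tests, all on regular sets. Each strategy
is given by finitely many clauses of the form ``on $A$, pick a successor in
$A'$'', where $A$ and $A'$ are Boolean combinations of the computed sets. We
implement a clause by taking the first transition, in a fixed order, that leads
into $A'$. If no transition is enabled, there is nothing to choose. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Choose an upper bound $n$ on the colors with $n\bmod 2=x$. Let $W:=\C_n(\G)$,
and take the strategies from Lemma~\ref{lem:eff}. They depend only on the graph
of $\G$. By Lemma~\ref{lem:size} we can take $B(t)=2^{O(\sqrt{\log t})}$. Since
$W$ is a $(1-x)$-trap, \eqref{eq:count} holds with $u_0=0$, which gives (i).
Item (ii) follows from Theorem~\ref{thm:general}. Item (iii) follows from (ii)
and Lemma~\ref{lem:fm}. \qed
\end{proof}

\section{Smaller Gauges}\label{sec:undecidable}

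We show that the rate $\sqrt{\log t}$ cannot be lowered.

\begin{theorem}\label{thm:undec}
Fix $\lambda$ and a gauge $g$ with $\liminf_{t\to\infty}g(t)/\sqrt{\log t}=0$.
It is undecidable whether Player~0 wins $g$-parity a.s., against arbitrary
strategies, from a given state of a given SG-LCS. This holds even if Player~1
owns all control-states and the only colors are $0$ and $1$.
\end{theorem}

\begin{corollary}
For a gauge $g$, almost-sure $g$-parity games on SG-LCS with arbitrary
strategies are decidable if and only if $g(t)=\Omega(\sqrt{\log t})$.
\end{corollary}

We start from deterministic two-counter machines, run with both counters
initially zero. The machines that accept and the machines that reject are
recursively inseparable. So it suffices to construct, from a machine $M$, a
system $\LL_M$ in which Player~0 wins a.s.\ if $M$ rejects, and does not if $M$
accepts.

\paragraph{Counters.}
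A channel $\tc$ represents the number of messages $\ta$ that it contains. We
write $\inc\tc$ for $\tc!\ta$ and $\dec\tc$ for $\tc?\ta$. The gadget $\rst\tc$
uses two more messages $\alpha,\beta$ and two control-states $p_1,p_2$. It is
entered by a $\nop$ to $p_1$, and its transitions are
\[
 p_1\xrightarrow{\tc!\alpha}p_1,\qquad p_1\xrightarrow{\tc?\alpha}p_2,\qquad
 p_2\xrightarrow{\tc!\beta}p_2,\qquad p_2\xrightarrow{\tc?\beta}\text{exit}.
\]
From an empty channel, the gadget can be traversed without losses, leaving the
channel empty.

\begin{lemma}\label{lem:reset}
If the content of $\tc$ is in $\beta^*\ta^*$ when the gadget is entered, then it
is in $\beta^*$ when the gadget is left.
\end{lemma}
\begin{proof}
At $p_1$ the content is in $\beta^*\ta^*\alpha^*$, so it is in $\alpha^*$ once
an $\alpha$ has been received. At $p_2$ it is in $\alpha^*\beta^*$, so it is in
$\beta^*$ once a $\beta$ has been received. All these languages are closed under
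losses. \qed
\end{proof}

Starting from empty channels, the hypothesis of the lemma always holds. Thus a
reset can be completed only after every $\ta$ in the channel has been lost.

\paragraph{Construction.}
The system $\LL_M$ has channels $\tc_1,\tc_2$ for the counters of $M$, a channel
$\tb$ for a budget, and a channel $\td$ that counts accepting simulations. Its
initial state $s_0$ is $\mathtt{start}$ with empty channels. At
$\mathtt{start}$, Player~1 has three options.
\begin{description}
\item[Transfer.] Perform $\dec{\tc_j};\inc\tb$ for some $j$, and return to
$\mathtt{start}$.
\item[Test.] Move to $\mathtt{test}$ by a $\nop$. From there, $\td?\ta$ leads to
$\mathtt{hit}$, and $\nop$ leads to the absorbing control-state $\mathtt{sink}$.
From $\mathtt{hit}$, a $\nop$ leads to $\mathtt{start}$.
\item[Simulate.] Perform $\rst{\tc_1};\rst{\tc_2}$, and then follow the
instructions of $M$ from the beginning, as follows.
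\begin{itemize}
\item For an increment of counter $j$, either perform $\dec\tb;\inc{\tc_j}$ and
continue, or \emph{overflow}: perform $\rst\tb;\rst\td;\inc\tb$ and return to
$\mathtt{start}$.
\item For a test-and-decrement of counter $j$, either perform
$\dec{\tc_j};\inc\tb$ and take the nonzero branch, or perform $\rst{\tc_j}$ and
take the zero branch.
\item On acceptance, perform $\inc\td$ and return to $\mathtt{start}$. On
rejection, return to $\mathtt{start}$.
\end{itemize}
\end{description}
Every control-state other than $\mathtt{test}$, $\mathtt{hit}$ and
$\mathtt{sink}$ also has a $\nop$ self-loop and, unless it is $p_1$ or $p_2$ of
a reset gadget, a $\nop$ transition to $\mathtt{start}$. The control-state
$\mathtt{hit}$ has color $1$, and all others have color $0$.

In the next two lemmas $M$ halts. Let $\Delta$ be the largest sum of its two
counters during its computation.

\begin{lemma}\label{lem:reject}
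If $M$ rejects, then under every strategy $\mathtt{hit}$ is a.s.\ visited only
finitely often.
\end{lemma}
\begin{proof}
Let $\sigma$ be the sum of the values of $\tb,\tc_1,\tc_2$, and let $d$ be the
value of $\td$. We show that $\sigma+d\le\Delta$ at every visit to
$\mathtt{start}$. Consider two consecutive visits, with values $\sigma,d$ and
$\sigma',d'$. As long as no $\ta$ is lost from $\tb,\tc_1,\tc_2$, a simulation
follows the true computation of $M$, by Lemma~\ref{lem:reset}. There are three
cases.
\begin{itemize}
\item An overflow is completed. Then $d'=0$. If an $\ta$ was lost from
$\tb,\tc_1,\tc_2$, then $\sigma'\le\sigma\le\Delta$. Otherwise $\tb$ had value
$0$ just before an increment of the true computation. So $\sigma\le\Delta-1$ and
$\sigma'\le\Delta$.
\item The operation $\inc\td$ is performed. Since $M$ rejects, an $\ta$ was lost
from $\tb,\tc_1,\tc_2$. So $\sigma'\le\sigma-1$ and $d'\le d+1$.
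\item In all other cases $\sigma'\le\sigma$ and $d'\le d$.
\end{itemize}
Hence $d\le\Delta$ whenever $\mathtt{test}$ is entered. Each time, with
probability at least $\lambda^\Delta$, the next random step removes every $\ta$
from $\td$ and forces the move to $\mathtt{sink}$. \qed
\end{proof}

\begin{lemma}\label{lem:accept}
If $M$ accepts, then there are $\gamma>0$ and a strategy under which, w.p.p.,
$N_1(t)\ge2^{\gamma\sqrt{\log t}}$ for all large $t$.
\end{lemma}
\begin{proof}
Constants in $O(\cdot)$ may depend on $M$ and $\lambda$. For $k\ge1$, there is a
path $\pi_k$ without losses from $s_0$ to $\mathtt{start}$ that ends with
$\ta^k$ in $\td$. It consists of $\Delta$ faithful simulations that overflow and
then $k$ that accept, each followed by transfers that empty $\tc_1$ and $\tc_2$.
It has length $O(k)$, and its states have size at most $\Delta+k+1$.

An \emph{attempt} at $\pi_k$ has two parts. First, Player~1 returns to $s_0$. He
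waits until all channels are empty. If he is inside a reset gadget, he completes
it, sending the required message when the channel is empty and receiving it
otherwise. He then moves to $\mathtt{start}$. Second, he follows $\pi_k$ until
it ends or a message is lost. From a state of size $O(k)$, and whatever the past
is, an attempt has expected length $O(k)$ and reaches the end of $\pi_k$ with
probability at least $\theta^{O(k^2)}$.

The strategy runs in stages $i=1,2,\dots$. Let
$k_i:=\lceil 2\log(i+1)/\log(1/\lambda)\rceil$. In stage $i$, Player~1 repeats
attempts at $\pi_{k_i}$ until one succeeds. He then moves to $\mathtt{test}$
and, if possible, through $\mathtt{hit}$ to $\mathtt{start}$. The probability
that he ever reaches $\mathtt{sink}$ is at most
$\sum_i\lambda^{k_i}\le\sum_{i\ge1}(i+1)^{-2}<1$.

Let $T_i$ be the length of stage $i$, or $0$ if it never starts. Then
$\EE T_i\le2^{O(k_i^2)}$. By Markov's inequality and the Borel--Cantelli lemma,
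a.s.\ $T_i\le i^2\,\EE T_i$ for all large $i$. So there is a constant $C$ such
that a.s.\ $T_1+\dots+T_i\le2^{C\log^2i}$ for all large $i$. On almost all runs
that avoid $\mathtt{sink}$, we get
$N_1(t)\ge\lfloor2^{\sqrt{(\log t)/C}}\rfloor$ for all large $t$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:undec}]
If $M$ rejects, then by Lemma~\ref{lem:reject} color $1$ is a.s.\ not
$g$-significant, and Player~0 wins a.s. If $M$ accepts, then by
Lemma~\ref{lem:accept} and the hypothesis on $g$, Player~1 can make color $1$
$g$-significant w.p.p. \qed
\end{proof}

\paragraph{Remark.}
The same system shows that Theorem~\ref{thm:main}(i) is optimal up to $K$. Under
a finite-memory strategy, the run a.s.\ enters a closed irreducible class (see
the proof of Lemma~\ref{lem:fm}). A class containing $\mathtt{hit}$ would
contain a random state at $\mathtt{test}$, and hence $\mathtt{sink}$, which is
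impossible. So $s_0\in W$ for $x=0$. Yet $N_{>1}=0$, and Lemma~\ref{lem:accept}
applies when $M$ accepts.

Summable risks and channel-cleaning gadgets appear in \cite{BBS}, and
simulations with a growing budget in \cite{DFS,M}. Mere unboundedness would not
suffice here, since it does not control the time needed to reach a long queue.
Our construction separates bounded growth of $\td$ from linear growth.

\section{Winning Probabilities}\label{sec:values}

Theorem~\ref{thm:main} is qualitative. We show that it has no quantitative
counterpart.

\begin{theorem}\label{thm:value}
Fix $0<\varepsilon<\frac12$. Consider SG-LCS with two channels and
$\lambda=\frac12$, in which Player~0 owns all control-states, together with an
initial state and an absorbing control-state $\mathtt{goal}$. No algorithm
distinguishes the following two cases:
\begin{enumerate}
\item[(a)] some memoryless strategy reaches $\mathtt{goal}$ with probability
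greater than $1-\varepsilon$;
\item[(b)] every strategy reaches $\mathtt{goal}$ with probability at most
$\varepsilon$.
\end{enumerate}
\end{theorem}

If $\mathtt{goal}$ has color $0$ and all other control-states have color $1$,
then reaching $\mathtt{goal}$ is the same as winning $g$-parity, for every gauge
$g$.

We reduce from \emph{probabilistic automata} of the following form. There is a
finite set of states, with an initial state and a set of accepting states, and
there are two transition functions $\delta_0,\delta_1$ over an alphabet
$\Sigma$. At each letter, a fair coin selects the function to be applied. Let
$p(u)$ be the probability of accepting $u\in\Sigma^*$. We use a theorem of
Condon and Lipton \cite{CL}; for this form see \cite[Theorem~1 and the remark
after it]{R}.
\begin{quote}
For every fixed $0<\varepsilon'<\frac12$, no algorithm distinguishes the
automata with $p(u)>1-\varepsilon'$ for some $u$ from those with
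$p(u)<\varepsilon'$ for all $u$.
\end{quote}

The reduction faces two obstacles. First, a message loss is not a trustworthy
coin, since the player can ignore a message that has survived. We therefore pass
to automata in which ignoring a message never helps. Second, the input word must
be fixed before the coins are tossed, and must remain readable while the channel
decays. We store it in blocks of exponentially increasing length.

\paragraph{Monotone Automata.}
A \emph{coin automaton} is a deterministic finite automaton over an alphabet
$\Gamma\times\{0,1\}^h$ whose accepting states are absorbing. For
$w\in\Gamma^*$, let $\val(w)$ be the probability that it accepts $(w,\xi)$, when
the $h|w|$ bits of $\xi$ are independent and fair. It is \emph{monotone} if
changing bits of $\xi$ from $0$ to $1$ preserves acceptance.

\begin{lemma}\label{lem:monotone}
From a probabilistic automaton and $\eta=2^{-e}$, where $e\ge1$ is an integer,
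one can construct a monotone coin automaton with the following properties. If
$p(u)\le\eta^2$ for all $u$, then $\val(w)\le\eta$ for all $w$. If
$p(u)>\frac12$ for some $u$, then $\val(w)>1-2\eta$ for some $w$.
\end{lemma}
\begin{proof}
Let $\Gamma:=\Sigma\cup\{*,\#\}$ and $h:=e+2$. Name the bits at each position
$\xi^0,\xi^1,\zeta^1,\dots,\zeta^e$. A \emph{trial} for $u=u_1\cdots u_\ell$ is
a word
\[
 *^{n_1}u_1\,*^{n_2}u_2\cdots *^{n_\ell}u_\ell\,\#\qquad(n_1,\dots,n_\ell\ge0).
\]
A value $b\in\{0,1\}$ is \emph{available at $i$} if $\xi^b=1$ at all positions
of $*^{n_i}u_i$. The trial is \emph{won} if there are available values
$b_1,\dots,b_\ell$ such that reading $u$ with
$\delta_{b_1},\dots,\delta_{b_\ell}$ leads from the initial state to an
accepting state. It is \emph{lost} if $\zeta^1=0$ at every $*$ and
$\zeta^1=\dots=\zeta^e=0$ at $\#$. These two events are independent, and both
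may occur.

The coin automaton considers the longest prefix of its input that is a sequence
of trials. It accepts as soon as a trial is won and no earlier trial was lost.
For this it stores a set of states of the probabilistic automaton and a bounded
number of flags. Raising a bit preserves winning and cannot cause losing, so the
automaton is monotone.

For a given trial, put $a_i:=2^{-n_i-1}$ and $\mu:=\prod_i2^{-n_i}$. The trial
is lost with probability $\eta\mu$. Let $\nu$ be the probability that it is won.
There are $2^\ell p(u)$ accepting sequences $b_1,\dots,b_\ell$. Each is
available with probability $\prod_ia_i$, and is the only available sequence with
probability $\prod_ia_i(1-a_i)$. Therefore
\begin{equation}\label{eq:trial}
 \mu\,p(u)\prod_i(1-a_i)\ \le\ \nu\ \le\ \mu\,p(u).
\end{equation}

Suppose that $p(u)\le\eta^2$ for all $u$. By \eqref{eq:trial}, each trial is won
with at most $\eta$ times the probability that it is lost. Different trials are
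independent, so
\[
 \val(w)\ \le\ \eta\sum_j\PP(\text{trial $j$ is the first lost trial})
 \ \le\ \eta .
\]
Suppose that $p(u)>\frac12$. By \eqref{eq:trial}, a trial for $u$ with large
$n_i$ has $\nu\ge\mu/2$. If this trial is repeated more and more often, the
probability of acceptance tends to
\[
 \frac{\nu}{1-(1-\nu)(1-\eta\mu)}\ \ge\ \frac{\nu}{\nu+\eta\mu}
 \ \ge\ \frac1{1+2\eta}\ >\ 1-2\eta .
\]
This proves the second claim. \qed
\end{proof}

\paragraph{Construction.}
Given a monotone coin automaton $\mathcal A$ whose initial state is not
accepting, we build a system with $\lambda=\frac12$ and two channels. The
channel $\mathtt{tape}$ holds letters from $\Gamma\times\{0,1\}$, and the
channel $\mathtt{coin}$ holds $\alpha,\beta,\ta$. The system starts at
$\mathtt{load}$ with empty channels. There the player may send any letter on
$\mathtt{tape}$, wait, or leave for good by a $\nop$.

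After that, the system works in \emph{cycles} of exactly three rounds, until it
reaches one of the absorbing control-states $\mathtt{goal}$ and $\mathtt{sink}$.
Its control stores the state of $\mathcal A$, the last letter received, and the
status of at most one \emph{job}.
\begin{itemize}
\item In the first round of a cycle, the player receives the head of
$\mathtt{tape}$ or moves to $\mathtt{sink}$. The received letter $(z,i)$ is
\emph{new} if it is the first one or differs from the previous one. A new letter
starts a job for $z$ if no job is running, and leads to $\mathtt{sink}$
otherwise.
\item If no job is running, the other two rounds are $\nop$s. A running job has
a current message $\mathtt m$, initially $\alpha$. The second round is
$\mathtt{coin}!\mathtt m$. In the third round, the player chooses between
$\mathtt{coin}?\mathtt m$ and $\nop$.
\item Receiving $\alpha$ changes the current message to $\beta$, and receiving
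$\beta$ changes it to $\ta$. After a single cycle with $\ta$, the job records
the bit $1$ if $\ta$ was received and $0$ otherwise, and the current message
becomes $\alpha$ again.
\item The job for $z$ ends when it has recorded $h$ bits. Then $\mathcal A$
reads $z$ with these bits. If $\mathcal A$ accepts, the system moves to
$\mathtt{goal}$.
\end{itemize}

\begin{lemma}\label{lem:tape}
No strategy reaches $\mathtt{goal}$ with probability above $\sup_w\val(w)$. For
every $w$ and every $\varepsilon''>0$, some memoryless strategy reaches it with
probability at least $\val(w)-\varepsilon''$.
\end{lemma}
\begin{proof}
Condition on the history up to the step that leaves $\mathtt{load}$, and call
the round of that step round~$1$. Give fresh lifetimes to the messages on
$\mathtt{tape}$. Independently, fix in advance the lifetimes of the successive
messages $\ta$, and those of the successive messages $\alpha,\beta$. Let
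$\xi^*_j=1$ if the $j$-th message $\ta$ has positive lifetime, and $\xi^*_j=0$
otherwise. These bits are independent and fair.

\emph{Upper bound.}
Until $\mathtt{goal}$ or $\mathtt{sink}$ is reached, $\mathtt{tape}$ is read in
every third round, whatever the player does. Continue this schedule until the
tape is empty, and let $w\in\Gamma^*$ consist of the first components of the new
letters. The word $w$ is determined by the lifetimes on $\mathtt{tape}$, so it
is independent of $\xi^*$. In the actual run, $\mathcal A$ reads a prefix of
$w$.

By the argument of Lemma~\ref{lem:reset}, no older $\ta$ is in $\mathtt{coin}$
when an $\ta$ is sent. Hence the $j$-th recorded bit is at most $\xi^*_j$. Since
$\mathcal A$ is monotone and acceptance is absorbing, $\mathtt{goal}$ can be
reached only if $\mathcal A$ accepts $w$ with the bits
$\xi^*_1,\dots,\xi^*_{h|w|}$. This has probability $\EE[\val(w)]$, which is at
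most the supremum.

\emph{Lower bound.}
Let $w=z_1\cdots z_\ell$ and $y_i:=(z_i,i\bmod2)$. For a large integer $L$, let
$v$ consist of $2^{3L}$ copies of $y_1$, then $2^{6L}$ copies of $y_2$, and so
on up to $2^{3\ell L}$ copies of $y_\ell$. At $\mathtt{load}$, the player leaves
if the tape holds $v$, sends the next letter if it holds a proper prefix of $v$,
and waits otherwise. The tape always holds one of the finitely many subwords of
$v$, and from each of them $v$ is reached w.p.p. So he leaves a.s. From then on
he receives whenever he can. This strategy is memoryless.

Under this strategy, $\mathtt{coin}$ is empty at the start of each cycle, and
the recorded bits equal the $\xi^*_j$. The number of cycles that each job needs
is a.s.\ finite, with a distribution that does not depend on $L$. Hence, with
probability tending to $1$ as $L\to\infty$, the following hold for all
$i\le\ell$:
\begin{enumerate}
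\item the $i$-th job needs at most $L/3-2$ cycles;
\item no message of the $i$-th block has lifetime at least $(3i+1)L$;
\item more than $3\ell L$ messages of the $i$-th block have lifetime at least
$(3i-1)L$.
\end{enumerate}
Indeed, the expected number of messages violating 2 is $2^{-L}$. The number of
messages in 3 is binomial with mean $2^L$, so Chebyshev's inequality applies.

Assume 1--3, and consider a read from $\mathtt{tape}$ in a round $j$ with
$(3i-2)L<j\le(3i-1)L$. By 2, the earlier blocks have vanished. By 3, the $i$-th
block has not, since at most $3\ell L$ reads have taken place. So the read
returns $y_i$. Blocks are read in order, and therefore the new letters are
$y_1,\dots,y_\ell$. By 1, the $i$-th job ends by round $(3i-1)L$, before the
next new letter arrives or the tape runs out. Thus $\mathtt{goal}$ is reached
whenever 1--3 hold and $\mathcal A$ accepts $w$ with the bits $\xi^*$. This has
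probability at least $\val(w)-o(1)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:value}]
Choose $\eta=2^{-e}$ with $2\eta\le\varepsilon$, and let $\varepsilon':=\eta^2$.
Given a probabilistic automaton, apply Lemma~\ref{lem:monotone} and then the
construction above. By Lemmas~\ref{lem:monotone} and~\ref{lem:tape}, case (a)
holds if $p(u)>1-\varepsilon'$ for some $u$, and case (b) holds if
$p(u)<\varepsilon'$ for all $u$. The theorem of Condon and Lipton completes the
proof. \qed
\end{proof}

\paragraph{Remark.}
Amplification by a race between two rare events is due to Freivalds \cite{F},
and it also underlies \cite{CL}. What Lemma~\ref{lem:monotone} adds is
monotonicity.

\section{Conclusions and Discussion}

The winning sets of the finite-memory parity game on an SG-LCS remain winning
against all strategies, once colors that occur only $2^{O(\sqrt{\log t})}$ times
are disregarded. With any smaller gauge the game is undecidable. The threshold
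has a simple source. Within $t$ steps, queues reach length $O(\sqrt{\log t})$ at
most, and a queue of length $k$ can reduce a risk by a factor of at most
$2^{O(k)}$.

Ordinary parity against arbitrary strategies is the case $g=1$, and it remains
undecidable. Also, Theorem~\ref{thm:general} assumes termination and an
envelope, so it does not contain the abstract determinacy theorem of
\cite{ACMS13} for all games with a finite attractor. It is their theorem on
SG-LCS that Theorem~\ref{thm:main} contains.

We proved Theorem~\ref{thm:value} for two channels and $\lambda=\frac12$, which
rules out a general approximation algorithm. We leave open the case of a single
channel and that of other fixed loss rates.

\end{document}
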